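\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}
\newcommand{\otil}{\widetilde{O}}
\newcommand{\trim}{\textsc{Trim}}
\newcommand{\ed}{\textsc{Decompose}}

\newtheorem{mainth}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Expander Decomposition\\ in Near-Linear Streaming Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Chen, Kapralov, Makarov and Mazzali showed that an $(O(\phi\log n),\phi)$-expander decomposition of an $n$-vertex graph can be recovered from a linear sketch of $\otil(n)$ bits, however small $\phi$ is. We give a short proof of this theorem. It rests on a trimming procedure that, in each of $O(\log n)$ rounds, removes the set of largest estimated gain. The boundary of the removed set halves from round to round, and so the estimation error eventually becomes zero.

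The same procedure yields a polynomial time decoder that uses $\otil(n)$ space and returns an $(O(\phi\log^2 n),\phi)$-expander decomposition. The earlier polynomial time decoder lost $n^{o(1)}$ factors in both space and quality.
\end{abstract}

\section{Introduction}

An $(\epsilon,\phi)$-expander decomposition (for short, $(\epsilon,\phi)$-ED) splits the vertices of a graph into clusters that induce $\phi$-expanders, while cutting at most an $\epsilon$ fraction of the edges. It is a standard way to reduce a problem on general graphs to the same problem on expanders~\cite{ST11,SW19,GRST21}. Cutting along sparse cuts for as long as there are any gives $\epsilon=O(\phi\log n)$~\cite{KVV04}. We are interested in reaching this bound when the graph arrives as a stream of edge insertions and deletions, and only $\otil(n)$ bits may be stored.

\subsection{Previous work}

Filtser, Kapralov and Makarov~\cite{FKM23} gave the first streaming algorithm, with space $\otil(n/\phi^2)$. They run a recursive partitioning on sparsifiers, and draw a new sparsifier at each step to avoid adaptivity. Chen, Kapralov, Makarov and Mazzali~\cite{CKMM24} removed the dependence on $\phi$. Their insight is to aim for the \emph{boundary-linked} clusters of Goranci, R\"acke, Saranurak and Tan~\cite{GRST21}. In such clusters it is enough to estimate a cut with an additive error proportional to its size in the whole graph.

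The proof in~\cite{CKMM24}, the only one we know of, has three long parts. It first redoes the cut counting analysis of Fung, Hariharan, Harvey and Panigrahi~\cite{FHHP19} for induced subgraphs. It then shows that approximately most balanced sparse cuts transfer from the sparsifier to the graph, through a case analysis of sparsities and of volumes with self-loops. Finally, it controls a doubly nested trimming loop, which runs over many volume scales, by a sequence of lemmas on nested cuts.

\subsection{Our contribution}

We reprove the main theorem of~\cite{CKMM24}.

\begin{mainth}[Exponential time decoding]\label{th:main}
There is a linear sketch of $\otil(n)$ bits for $n$-vertex graphs in dynamic streams with the following property. Given the sketch and any $\phi\in(0,1)$, a decoder running in $\otil(n)$ space and $2^{O(n)}$ time returns an $(O(\phi\log n),\phi)$-ED with high probability.
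\end{mainth}

\noindent
From~\cite{CKMM24} we keep the use of boundary-linkedness and the type of sparsifier, but we use none of its lemmas. The first of the three parts above becomes a second application of the ordinary sampling theorem of~\cite{FHHP19} (Section~\ref{sec:spars}). The other two are replaced by one lemma with a half-page proof (Section~\ref{sec:trim}) and a direct count of the cut edges (Section~\ref{sec:rec}).

The same lemma improves the polynomial time result of~\cite{CKMM24}, which is a $(\phi\cdot n^{o(1)},\phi)$-ED in $n^{1+o(1)}$ space.

\begin{mainth}[Polynomial time decoding]\label{th:poly}
There is a linear sketch of $\otil(n)$ bits from which, for any $\phi\in(0,1)$, an $(O(\phi\log^2 n),\phi)$-ED can be computed with high probability in $\otil(n)$ space and $\poly(n)$ time.
\end{mainth}

\noindent
Theorem~\ref{th:poly} is proved in Section~\ref{sec:poly}, which is not needed for Theorem~\ref{th:main}. We do not revisit the separate lower bound of~\cite{CKMM24} for sequences of decompositions.

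\paragraph{Related ideas.}
That removing a maximal sparse set leaves either a balanced cut or a large expanding piece goes back to Spielman and Teng~\cite{ST11}. The shape of our recursion, and trimming by flows, come from Saranurak and Wang~\cite{SW19}. Thresholds that are relaxed from one round to the next appear in~\cite{CS19,FKM23,CKMM24}. Paying a little slack per round to shrink a residual geometrically is familiar from algorithms for fair cuts~\cite{LNPS23,LL24} and for parallel trimming~\cite{CMPS25}. What we add is the choice of the quantity to maximize, which lets this principle absorb the error of a sparsifier. The sketch in Section~\ref{sec:spars} is that of Ahn, Guha and McGregor~\cite{AGM12}; see~\cite{LMW26} for a recent extension to weighted streams.

\subsection{Basic notation}

\paragraph{Graphs and streams.}
The stream defines a simple graph $G=(V,E)$ on $V=[n]$. We assume that $n$ is larger than a constant and put $L=\lceil\log_2 n\rceil$. A linear sketch is the product of a random matrix with the signed $\binom n2\times n$ incidence matrix of $G$. Our sketches also include the exact degree of each vertex. ``With high probability'' means with probability $1-n^{-c}$, for any constant $c$ fixed in advance.

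\paragraph{Cuts and volumes.}
For disjoint $A,B\subseteq V$, let $e(A,B)$ be the number of edges between $A$ and $B$, and let $\partial S=e(S,V\setminus S)$. In a weighted graph $H$ on $V$ we write $e_H$ and $\partial_H$ for the corresponding total weights. For $a:V\to\mathbb R$ we put $a(S)=\sum_{v\in S}a(v)$, and $\vol(S)=\deg(S)$ always refers to $G$.

\begin{definition}[Expander decomposition]
A partition of $V$ is an $(\epsilon,\phi)$-ED if at most $\epsilon|E|$ edges join different clusters, and every cluster $U$ satisfies
\[
e(S,U\setminus S)\ge\phi\min\{\vol(S),\vol(U\setminus S)\}\qquad\text{for all }S\subseteq U .
\]
\end{definition}

\noindent
Measuring volumes in $G$ rather than in $G[U]$ only makes the requirement stronger. Isolated vertices are known from the degrees and can always be moved to singleton clusters.

We assume that $\phi$ is given with $O(\log n)$ bits. For Theorems~\ref{th:main} and~\ref{th:poly} this costs nothing: round $\max\{\phi,n^{-4}\}$ up to a power of two, and note that for $\phi<n^{-4}$ the resulting bound on the number of cut edges is below $1$.

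\section{Technical overview}

\paragraph{The obstacle.}
A sparsifier drawn independently of a set $W$ estimates $e(S,W\setminus S)$ within $\delta\cdot\partial S$, for all $S\subseteq W$ at once. If we use it to choose a set to remove, it gives no such guarantee for what remains. Each removal therefore costs a new sparsifier, and we must reach an expander in polylogarithmically many removals.

\paragraph{Maximizing a gain.}
Call $\phi\vol(S)+x\cdot\partial S-e(S,W\setminus S)$ the \emph{gain} of $S$, where $x\approx1/\log n$. If no small set has positive gain, then $W$ is a boundary-linked expander. The gain is superadditive under successive removals. Hence, with exact values, it would suffice to remove one set of maximum gain, subject to a bound on its size.

With estimates, removing the best set $S_t$ leaves sets whose gain is up to $O(\delta)\cdot\partial S_t$. This error depends on the boundary of the removed set, and not on that of $W$. In the next round we lower $x$ by a sufficiently large multiple of $\delta$. A set can then have nonnegative gain only if its boundary is at most $\partial S_t/2$. Boundaries are integers, so after $O(\log n)$ rounds the error is zero. With $\delta\approx1/\log^2n$, the coefficient $x$ loses only a constant factor overall.

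\paragraph{Putting it together.}
If many vertices were removed, we have a balanced cut and recurse on both sides. Otherwise the remainder is an expander, and we recurse on the removed set only. This gives the following statement.

\begin{theorem}[Boundary-linked decomposition]\label{th:bld}
Let $b=1/(16L)$. There is a linear sketch of $\otil(n)$ bits from which, for any $\phi>0$, one can compute in $\otil(n)$ space and $2^n\poly(n)$ time a partition of $V$ such that, with high probability,
\begin{enumerate}
\item at most $8L\phi|E|$ edges join different clusters, and
\item $e(S,U\setminus S)\ge\phi\vol(S)+b\cdot\partial S$ for every cluster $U$ and every $S\subseteq U$ with $|S|\le|U|/2$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given a cut of a cluster, apply item 2 to the side with fewer vertices. This shows that the partition is an $(8L\phi,\phi)$-ED.
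\end{proof}

\begin{remark}
Item 2 also shows that $G[U]$ remains a $\phi$-expander when each boundary edge is replaced by up to $b/\phi$ self-loops. So we recover the boundary-linked form of the theorem as well~\cite[Theorem 2.1]{CKMM24}, with $b=\Theta(1/\log n)$ in place of $b\le1/\log^2n$.
\end{remark}

\section{Preliminaries}

We use four standard results, none of which concerns expanders or induced subgraphs. For a pair $f=\{u,v\}$, let $\lambda_f$ be the minimum size of a cut of $G$ that separates $u$ from $v$.

\begin{theorem}[Coarse sparsifier~\cite{AGM12,KMM20}]\label{th:coarse}
There is a linear sketch of $\otil(n)$ bits from which one can compute, in $\otil(n)$ space and $\poly(n)$ time, a weighted graph $\widetilde G$ that with high probability satisfies $\frac12\partial S\le\partial_{\widetilde G}S\le2\,\partial S$ for all $S\subseteq V$.
\end{theorem}

\begin{theorem}[Sampling by connectivity~\cite{FHHP19}]\label{th:sample}
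Let $\delta\in(0,1)$ and $\rho=\lceil C\delta^{-2}\log^2n\rceil$, with $C$ a large enough constant. Keep each $f\in E$ independently with any probability $p_f\ge\min\{1,\rho/\lambda_f\}$, and give it weight $1/p_f$ if kept. With high probability the resulting graph $H$ satisfies $|\partial_HS-\partial S|\le\delta\cdot\partial S$ for all $S\subseteq V$. Moreover, $\sum_{f\in E}1/\lambda_f\le n-1$.
\end{theorem}

\noindent
A failure probability of $O(1/n)$ in this theorem is turned into $n^{-c}$ by padding $G$ with isolated vertices, which affects only $C$.

\begin{fact}[Sparse recovery~\cite{Mas69}]\label{fact:sparse}
For every $s$ there is an explicit $2s\times\binom n2$ matrix $A$ with $O(\log n)$-bit integer entries, namely a Vandermonde matrix modulo a prime, with the following property. If $y\in\{-1,0,1\}^{\binom n2}$ has at most $s$ nonzero entries, then its support can be computed from $Ay$ in $\poly(n,s)$ time and $\otil(s)$ space.
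\end{fact}

\begin{theorem}[Nisan's generator~\cite{Nis92}]\label{th:nisan}
Consider a computation with $M\ge\log n$ bits of memory that reads $\poly(n)$ random bits once, in order. These bits can be generated from a seed of $\otil(M)$ bits, each in $\otil(M)$ space and polynomial time, so that the distribution of the final memory state changes by at most $n^{-c}$ in total variation.
\end{theorem}

\section{Sparsifiers for a fixed cluster}\label{sec:spars}

The following notion is the cluster sparsifier of~\cite{CKMM24}.

\begin{definition}[Accuracy]
A weighted graph $H$ on $V$ is \emph{$\delta$-accurate for $W\subseteq V$} if, for all $S\subseteq W$,
\[
|\partial_HS-\partial S|\le\delta\cdot\partial S
\qquad\text{and}\qquad
|e_H(S,W\setminus S)-e(S,W\setminus S)|\le\delta\cdot\partial S .
\]
\end{definition}

\begin{lemma}[Sparsification lemma]\label{lem:spars}
Let $\delta\in(1/n,1)$. There is a linear sketch of $\otil(n/\delta^2)$ bits from which one can compute, in $\otil(n/\delta^2)$ space and $\poly(n)$ time, a graph $H$ with $\otil(n/\delta^2)$ edges and $O(\log n)$-bit integer weights. For each fixed $W\subseteq V$, the graph $H$ is $\delta$-accurate for $W$ with high probability.
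\end{lemma}

\begin{proof}
\emph{The sketch.} Take $\rho$ from Theorem~\ref{th:sample}, and $A$ from Fact~\ref{fact:sparse} with $s=48\rho$. Give each pair $f$ an independent uniform string $r_f\in\{0,1\}^L$. For $0\le i\le L$, let $E_i$ be the set of edges $f\in E$ for which $r_f$ begins with $i$ zeros, and let $y_{i,v}$ be the column of $v$ in the signed incidence matrix of $(V,E_i)$. We store the table of all vectors $Ay_{i,v}$, and an independent sketch from Theorem~\ref{th:coarse}. Condition on the latter giving a correct $\widetilde G$.

\emph{Decoding.} For each pair $f$, compute a minimum cut $S_f$ of $\widetilde G$ separating its two vertices. Let $\kappa_f$ be its weight, and put
\[
i_f=\max\{0,\lfloor\log_2(\kappa_f/2\rho)\rfloor\},\qquad p_f=2^{-i_f}.
\]
We have $\kappa_f\le2\lambda_f\le2n$ and $\lambda_f\le\partial S_f\le2\kappa_f$. Hence $i_f\le L$, and
\[
p_f\ge\min\{1,\rho/\lambda_f\},\qquad p_f\lambda_f\le p_f\cdot\partial S_f\le8\rho .
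\]
The support of $\sum_{v\in S_f}y_{i_f,v}$ is the set of edges of $E_{i_f}$ that cross $S_f$. Its expected size is at most $8\rho$, so by a Chernoff bound it has size at most $s$ for all $f$, with high probability. We recover it from the table and learn whether $f\in E_{i_f}$. If so, we put $f$ in $H$ with weight $1/p_f$.

Thus, outside an event of small probability, $H$ keeps each edge $f$ independently with probability $p_f$. Since $\sum_{f\in E}p_f\le8\rho n$, it has at most $48\rho n$ edges with high probability. If any step of the decoding exceeds its bounds, we return the empty graph.

\emph{Accuracy.} The first inequality is Theorem~\ref{th:sample}. For the second, let $H'$ agree with $H$ on the edges inside $W$, and contain every other edge of $G$ with weight $1$. Then $H'$ is also a sample as in Theorem~\ref{th:sample}, with $p_f$ raised to $1$ on the edges not inside $W$. So $|\partial_{H'}S-\partial S|\le\delta\cdot\partial S$ for all $S$, with high probability. For $S\subseteq W$ we have
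\[
\partial_{H'}S-\partial S=e_H(S,W\setminus S)-e(S,W\setminus S).
\]

\emph{Randomness.} We avoid storing the strings $r_f$ by Indyk's argument~\cite{Ind06}. The table does not depend on the order of the updates. For fixed $G$ it can therefore be computed in $\otil(n\rho)$ space while reading each $r_f$ once. By Theorem~\ref{th:nisan}, a seed of $\otil(n\rho)$ bits produces a table with almost the same distribution, and $H$ is a function of the table and $\widetilde G$.
\end{proof}

\section{Trimming by maximizing the gain}\label{sec:trim}

Algorithm~\ref{alg:trim} receives a set $U$, vertex weights $a$, a size bound $k\ge0$, and parameters $0<\eta\le\beta\le1/2$. It uses $T=2L$ sparsifiers $H_1,\dots,H_T$. We put
\[
\delta=\frac{\eta}{7T},\qquad\beta_t=\beta-6t\delta ,
\]
so that $\beta-\eta\le\beta_t-\delta\le\beta_t+\delta\le\beta$ for $1\le t\le T$. A run is \emph{accurate} if $H_t$ is $(\delta/2)$-accurate for the set $W_t$ in every round $t$.

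\begin{algorithm}[ht]
\caption{\trim: remove a set of maximum estimated gain, $T$ times}\label{alg:trim}
\begin{algorithmic}[1]
\Procedure{Trim}{$U,a,k,\beta,\eta$}
\State $R_0\gets\emptyset$
\For{$t=1,\dots,T$}
\State $W_t\gets U\setminus R_{t-1}$
\State let $\widehat g_t(S)=a(S)+\beta_t\cdot\partial_{H_t}S-e_{H_t}(S,W_t\setminus S)$
\State $S_t\gets$ a maximizer of $\widehat g_t$ among the sets $S\subseteq W_t$ with $|R_{t-1}|+|S|\le k$
\State $R_t\gets R_{t-1}\cup S_t$
\EndFor
\State \Return $R_T$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Trimming lemma]\label{lem:trim}
The output $R$ always has $|R|\le k$. If the run is accurate, then $R$ and $W=U\setminus R$ satisfy
\begin{enumerate}
\item $e(R,W)\le a(R)+\beta\cdot\partial R$, and
\item $e(S,W\setminus S)\ge a(S)+(\beta-\eta)\cdot\partial S$ for all $S\subseteq W$ with $|R|+|S|\le k$.
\end{enumerate}
\end{lemma}

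\begin{proof}
The size bound holds by construction. For $S\subseteq X\subseteq V$, define the true gain
\[
g^X_x(S)=a(S)+x\cdot\partial S-e(S,X\setminus S),
\]
which is nondecreasing in $x$. If $S'\subseteq X\setminus S$ and $x\le1/2$, then
\begin{equation}\label{eq:super}
g^X_x(S\cup S')=g^X_x(S)+g^{X\setminus S}_x(S')+(1-2x)\,e(S,S')\ \ge\ g^X_x(S)+g^{X\setminus S}_x(S').
\end{equation}
Indeed, taking the union saves $2e(S,S')$ in the term $\partial(\cdot)$ and $e(S,S')$ in the term $e(\cdot,\cdot)$. Accuracy gives
\begin{equation}\label{eq:sandwich}
g^{W_t}_{\beta_t-\delta}(S)\le\widehat g_t(S)\le g^{W_t}_{\beta_t+\delta}(S)\qquad\text{for all }S\subseteq W_t .
\end{equation}

\emph{Item 1.} The empty set is a candidate in every round, so
\begin{equation}\label{eq:nonneg}
g^{W_t}_{\beta_t+\delta}(S_t)\ge\widehat g_t(S_t)\ge0 .
\end{equation}
Applying~\eqref{eq:super} repeatedly gives $g^U_\beta(R)\ge\sum_tg^{W_t}_\beta(S_t)\ge0$, which is item 1.

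\emph{Item 2.} Write $W_{T+1}=W$. Let $1\le t\le T$, and let $S\subseteq W_{t+1}$ satisfy $|R_t|+|S|\le k$. Then $S_t\cup S$ was a candidate in round $t$. By~\eqref{eq:super}, \eqref{eq:sandwich} and the choice of $S_t$,
\[
g^{W_t}_{\beta_t-\delta}(S_t)+g^{W_{t+1}}_{\beta_t-\delta}(S)
\le g^{W_t}_{\beta_t-\delta}(S_t\cup S)
\le\widehat g_t(S_t\cup S)
\le\widehat g_t(S_t)
\le g^{W_t}_{\beta_t+\delta}(S_t).
\]
Subtracting the first term, we get
\begin{equation}\label{eq:left}
g^{W_{t+1}}_{\beta_t-\delta}(S)\le2\delta\cdot\partial S_t .
\end{equation}
For $t<T$, take $S=S_{t+1}$. Since $\beta_t-\delta=(\beta_{t+1}+\delta)+4\delta$, inequality~\eqref{eq:nonneg} for round $t+1$ shows that the left side of~\eqref{eq:left} is at least $4\delta\cdot\partial S_{t+1}$. Hence
\[
\partial S_{t+1}\le\partial S_t/2 .
\]
As $\partial S_1\le n^2/4$ and $T=2L$, the integer $\partial S_T$ is at most $1/2$, so it is zero. Now~\eqref{eq:left} with $t=T$ gives $g^W_{\beta-\eta}(S)\le0$, which is item 2.
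\end{proof}

\section{Recursive partitioning}\label{sec:rec}

We now prove Theorem~\ref{th:bld}. Recall that $b=1/(16L)$. The sketch consists of the degrees and of independent sketches from Lemma~\ref{lem:spars}, with accuracy $b/(14T)$, for graphs $H_{\ell,t}$ with $0\le\ell<2L$ and $1\le t\le T$. These are $O(\log^2n)$ sketches of $\otil(n)$ bits each, and none depends on $\phi$. The decoder returns $\ed(V,0)$.

\begin{algorithm}[ht]
\caption{\ed: recursive partitioning from the sketch}\label{alg:ed}
\begin{algorithmic}[1]
\Procedure{Decompose}{$U,\ell$}
\If{$U=\emptyset$} \Return $\emptyset$ \EndIf
\State $R\gets\trim(U,\ \phi\cdot\deg,\ \tfrac23|U|,\ 2b,\ b)$, using $H_{\ell,1},\dots,H_{\ell,T}$
\If{$|R|\le|U|/3$} \Return $\{U\setminus R\}\cup\ed(R,\ell+1)$
\Else\ \Return $\ed(U\setminus R,\ell+1)\cup\ed(R,\ell+1)$
\EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{th:bld}]
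\emph{Depth, time and space.} Every recursive call is on at most $\frac23|U|$ vertices, whether or not the sparsifiers are accurate. Since $(2/3)^{2L}n<1$, nonempty sets occur only at levels $\ell<2L$, and the sets at one level are disjoint. So there are at most $2Ln$ runs of \trim. We find each maximizer by enumerating subsets, which takes $2^n\poly(n)$ time and $\otil(n)$ space.

\emph{Accuracy.} The sets on which $H_{\ell,t}$ is used are determined by the sparsifiers that precede it in the lexicographic order of $(\ell,t)$. They are therefore independent of $H_{\ell,t}$. By Lemma~\ref{lem:spars} and a union bound, all runs of \trim{} are accurate with high probability. Assume that they are.

\emph{Expansion.} An output cluster has the form $W=U\setminus R$ with $|R|\le|U|/3$. If $S\subseteq W$ and $|S|\le|W|/2$, then $|R|+|S|\le(|U|+|R|)/2\le\frac23|U|$. Item 2 of Lemma~\ref{lem:trim} gives $e(S,W\setminus S)\ge\phi\vol(S)+b\cdot\partial S$.

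\emph{Inter-cluster edges.} Let $N$ be their number. Each of them goes between $R$ and $U\setminus R$ in some call, and item 1 of Lemma~\ref{lem:trim} gives
\[
e(R,U\setminus R)\le\phi\vol(R)+2b\cdot\partial R .
\]
The sets $R$ of one level are disjoint, and each is a union of output clusters. Thus their volumes sum to at most $2|E|$, and their boundaries sum to at most $2N$. Summing over the $2L$ levels,
\[
N\le2L\,(2\phi|E|+4bN)=4L\phi|E|+N/2 ,
\]
so $N\le8L\phi|E|$.
\end{proof}

\noindent
This completes the proof of Theorem~\ref{th:main}.

\section{Decoding in polynomial time}\label{sec:poly}

Only the size bound makes \trim{} slow. If $k=|U|$, the constraint disappears, and
\[
\widehat g_t(S)=\bigl[a(S)+\beta_t\,e_{H_t}(S,V\setminus W_t)\bigr]-(1-\beta_t)\,e_{H_t}(S,W_t\setminus S).
\]
The bracket is a sum of vertex weights over $S$. Maximizing $\widehat g_t$ is then a minimum cut problem: join a source to the vertices of positive weight, and a sink to those of negative weight. It takes $\poly(n)$ time and $\otil(n)$ space.

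Our plan is to decompose one ordinary sparsifier offline, and to repair each cluster with this unconstrained trimming. The offline step uses the following tool.

\begin{theorem}[Approximate sparsest cut~\cite{LR99,GK07}]\label{th:lr}
There are an integer $\alpha=O(\log n)$ and an algorithm as follows. The input is a weighted graph $F$ with $q$ edges on a set $W\subseteq V$, and a measure $\mu:W\to\mathbb R_{\ge0}$, all numbers having $O(\log n)$ bits. In $\poly(n)$ time and $\otil(n+q)$ space, the algorithm either finds $S$ with $e_F(S,W\setminus S)<\alpha\min\{\mu(S),\mu(W\setminus S)\}$, or correctly reports that $e_F(S,W\setminus S)\ge\min\{\mu(S),\mu(W\setminus S)\}$ for all $S\subseteq W$.
\end{theorem}

\noindent
This is the Leighton--Rao algorithm for the product demands $\mu(u)\mu(v)$. As for the space, the multiplicative weights method of~\cite{GK07} solves the relaxation within a constant factor while storing only a length and a load for each edge. Both that method and the rounding need shortest paths from only one source, or one set of sources, at a time.

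Put $\theta=1/(4\alpha L)$ and $\eta=\theta/64$. Let $K$ be a graph from Lemma~\ref{lem:spars} that is $\eta$-accurate for $V$. For $S\subseteq W\subseteq V$ and $X\subseteq V$, define
\[
d_W(S)=e_K(S,V\setminus W),\qquad
\mu_W(S)=\phi\vol(S)+\theta\,d_W(S),\qquad
\sigma(X)=2\,\partial_KX+\frac\phi\theta\vol(X).
\]
Note that $d_W$ and $\mu_W$ are sums of vertex weights. Call $W$ \emph{good} if
\[
e_K(S,W\setminus S)\ge\min\{\mu_W(S),\mu_W(W\setminus S)\}\qquad\text{for all }S\subseteq W .
\]
The next lemma is the usual boundary-linked decomposition~\cite{GRST21}, applied to $K$.

\begin{lemma}[Offline decomposition]\label{lem:offline}
Given $X\subseteq V$, one can compute in $\poly(n)$ time and $\otil(n)$ space a partition $\mathcal P$ of $X$ into good sets with $\sum_{W\in\mathcal P}\partial_KW\le\sigma(X)$.
\end{lemma}

\begin{proof}
Start from $\{X\}$, and split a part $W$ whenever Theorem~\ref{th:lr}, applied to $K[W]$ and $\mu_W$, finds a cut. The final parts are good. Let $B=\sum_{W\in\mathcal P}\partial_KW$. The measure of a vertex only grows as its part shrinks, and the final measures sum to $\phi\vol(X)+\theta B$. Charge each split to the side with fewer vertices. A vertex is charged at most $L$ times, each time at most $\alpha$ times its final measure. Hence
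\[
B\le\partial_KX+2\alpha L\,(\phi\vol(X)+\theta B)=\sigma(X)/2+B/2 .\qedhere
\]
\end{proof}

\begin{lemma}[Repairing a cluster]\label{lem:repair}
Let $W$ be good. Let $R$ be the output of an accurate run of $\trim(W,\,-d_W/2-\mu_W/8,\,|W|,\,1/2,\,\eta)$, and let $W'=W\setminus R$. Then
\begin{enumerate}
\item $e(S,W'\setminus S)\ge\frac\phi4\min\{\vol(S),\vol(W'\setminus S)\}$ for all $S\subseteq W'$, and
\item $\partial W'\le\partial W$ and $\sigma(R)\le\partial_KW/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d=d_W$ and $\mu=\mu_W$, and note that $d\le\mu/\theta$.

\emph{Item 1.} By symmetry, assume $\mu(S)\le\mu(W'\setminus S)$. Since $W$ is good, $\partial_KS\ge d(S)+\mu(S)$. Also $\partial S\ge(1-\eta)\,\partial_KS$. Item 2 of Lemma~\ref{lem:trim} now gives
\[
e(S,W'\setminus S)\ge\Bigl(\frac12-2\eta\Bigr)\bigl(d(S)+\mu(S)\bigr)-\frac{d(S)}2-\frac{\mu(S)}8
\ge\Bigl(\frac38-2\eta-\frac{2\eta}\theta\Bigr)\mu(S)\ge\frac\phi4\vol(S).
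\]

\emph{Item 2.} We have $\partial W'-\partial W=2e(R,W')-\partial R$. So item 1 of Lemma~\ref{lem:trim} says that
\[
d(R)+\mu(R)/4\le\partial W-\partial W' ,
\]
and in particular $\partial W'\le\partial W$. In $K$ we have $e_K(R,W')-d(R)=\partial_KW'-\partial_KW$. Adding the two relations and using the accuracy of $K$,
\[
e_K(R,W')+\mu(R)/4\le\eta\,(\partial W+\partial W')\le4\eta\,\partial_KW .
\]
Finally, $\partial_KR=e_K(R,W')+d(R)$, so
\[
\sigma(R)\le2e_K(R,W')+\frac2\theta\mu(R)\le\frac8\theta\cdot4\eta\,\partial_KW=\frac{\partial_KW}2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poly}]
Let $X_0=V$. In phase $j=0,\dots,2L-1$, partition $X_j$ by Lemma~\ref{lem:offline} and repair every part $W$ as in Lemma~\ref{lem:repair}. Output the nonempty sets $W'$, and let $X_{j+1}$ be the union of the sets $R$. At the end, output the vertices of $X_{2L}$ as singletons.

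Each phase has its own $T$ sparsifiers, of accuracy $\eta/(14T)$. Together with $K$ and the degrees, they take $\otil(n)$ bits and do not depend on $\phi$. As in Section~\ref{sec:rec}, each is independent of the sets on which it is used. So with high probability $K$ and all runs of \trim{} are accurate. The decoding takes $\poly(n)$ time and $\otil(n)$ space.

The function $\sigma$ is subadditive, so the two lemmas give $\sigma(X_{j+1})\le\sigma(X_j)/2$. Since $\sigma(V)=(\phi/\theta)\vol(V)$, we get $\vol(X_{2L})\le2^{-2L}\vol(V)<1$. The final singletons are therefore isolated vertices. Summing over all parts $W$ of all phases, the number of inter-cluster edges is
\[
\frac12\sum_W\partial W'\le\frac12\sum_W\partial W\le\sum_W\partial_KW\le\sum_j\sigma(X_j)\le2\sigma(V)=16\alpha L\phi|E| .
\]
By item 1 of Lemma~\ref{lem:repair}, the output is a $(16\alpha L\phi,\phi/4)$-ED. Running the decoder with $4\phi$ in place of $\phi$ proves the theorem.
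\end{proof}

\end{document}
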